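# A Proof of the Existence of Chaotic Saddles near the Critical Energy of the 3-D Hill's Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove, without machine computation, that the Lyapunov orbits of Hill's problem have transverse homoclinic orbits for all energies $-4.5<E\le-3.8$, apart from a set that can accumulate only at the critical value $-4.5$. The key step shows that a coincidence of separatrices at non-isolated energies would spread over the whole interval, which two explicit trajectories rule out. For the spatial problem near the critical energy we deduce homoclinic orbits to a Cantor family of tori in the *normally hyperbolic invariant manifold* (NHIM), and infinitely many disjoint non-planar chaotic saddles.

PACS: 05.45.Jn, 45.50.Pk

## Introduction

A chaotic saddle is a compact invariant set of saddle type that carries symbolic dynamics. Waalkens, Burbanks and Wiggins [1] proposed a procedure for finding such sets near the NHIM of a saddle-centre-centre equilibrium. For Hill's problem at $E=-4.4$ they located homoclinic orbits to invariant tori numerically, and inferred chaotic saddles from a theorem of Cresson [2]. Other numerical studies of these connections include [3, 4].

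Less has been proved. Hill's problem is not meromorphically integrable [5], but this does not yield chaos. Murray and Mireles James [6] gave computer-assisted proofs of transverse heteroclinic cycles between the planar Lyapunov orbits at two Jacobi constants, $2.5$ and $4$, the critical one being $3^{4/3}$. For energies slightly above the critical one, Liu and Salomão [7] obtained homoclinic or heteroclinic orbits. They obtained positive entropy *provided the stable and unstable manifolds do not coincide*, a hypothesis that also appears in [8]. In three degrees of freedom, Lerman and Markova [9] derived transverse homoclinic orbits to tori from a homoclinic orbit to a periodic orbit, under a genericity assumption on a scattering matrix.

In this paper we remove the hypothesis of [7] at all but isolated energies, on an explicit interval. We then construct non-planar chaotic saddles without the genericity assumption of [9] and without the transversality assumed in [2].

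Hill's problem has no small parameter, and we have no bound on the length of the connections near the critical energy. We therefore continue in the energy instead of following them. The convex boundaries and the area argument used below go back to Conley and McGehee [10–12], and the idea of a section bounded by the retrograde orbit to Birkhoff [13].

## Hill's Problem and the Main Results

In the units of [1],
$$H=\tfrac12(p_x^2+p_y^2+p_z^2)+yp_x-xp_y-x^2+\tfrac12(y^2+z^2)-\frac3r .$$
The equilibria L$_1$ and L$_2$ lie at $x=\mp1$ and have energy $-4.5$. The planar problem is the invariant set $z=p_z=0$. Collisions are regularised throughout. Put $I=(-4.5,-3.8]$.

**Theorem 1.** *The two planar Lyapunov orbits continue as hyperbolic orbits of the planar problem for all $E\in I$. There is a set $\mathcal Z\subset I$ with no accumulation point in $I$ such that, for $E\in I\setminus\mathcal Z$, each of them has a transverse homoclinic orbit in $r<1.35$. At these energies the flow has a horseshoe and positive topological entropy.*

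**Theorem 2.** *There is $\varepsilon>0$ such that the following holds near either equilibrium of the spatial problem, for $E\in(-4.5,-4.5+\varepsilon)\setminus\mathcal Z$.*

*(a) The stable and unstable manifolds of the NHIM have a transverse intersection. The NHIM contains a Cantor family of invariant 2-tori, each of which has a homoclinic orbit.*

*(b) For every $\delta>0$ and every sufficiently small $\rho>0$ there are an integer $N$ and a compact invariant set $K_\rho$ disjoint from the planar problem. Its orbits alternate between excursions along a planar homoclinic orbit and passages of $N$ or $N+1$ turns near the Lyapunov orbit. Every bi-infinite sequence of these two lengths occurs. In the middle of each passage the vertical action lies within a factor $1\pm\delta$ of $\rho^2$. Infinitely many of the $K_\rho$ are pairwise disjoint.*

For the planar problem put $x+iy=w^2$, $w=a+ib$, $dt=2r\,ds$, and $\omega^2=-2E\in[7.6,9]$. Then $r=a^2+b^2$, $x=a^2-b^2$ and
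$$w''=-4irw'+\nabla P,\qquad |w'|^2=2P,\qquad P=3-\tfrac12\omega^2r+\tfrac32rx^2. \tag{1}$$
The system has the symmetry $\sigma:w\mapsto iw$ and the reversor $\mathcal R:(w,w')\mapsto(\bar w,-\bar w')$. We have
$$P_a=-a(\omega^2-9a^4+6a^2b^2+3b^4),\qquad P_b=-Bb,\qquad 2P=\Pi(a)-\tilde Bb^2,$$
where
$$B=\omega^2+3a^4+6a^2b^2-9b^4,\quad \tilde B=\omega^2+3a^4+3a^2b^2-3b^4,\quad \Pi=6-\omega^2a^2+3a^6 .$$
Put $Q(r)=6-7.6r+3r^3$ and $B_0=7.6+3a^4$. Then $\Pi\le Q(a^2)$, and $B,\tilde B\ge B_0$ when $3b^2\le2a^2$. The bound $\tilde B\ge B_0$ holds for all $|b|\le a$.

Define $U\ge0$ by $U^2=\Pi-a'^2=b'^2+\tilde Bb^2$. Where $a'\ne0$ and $U>0$,
$$U\frac{dU}{da}=-4rb'+6a^3b^2+3ab^4,\qquad \frac{4r|b'|}{U}\le4a^2+b^2\Big(4-\frac{2a^2\tilde B}{U^2}\Big). \tag{2}$$

Let $M$ be the part $r\le1.35$ of the energy surface. Its points with $\max(|a|,|b|)\ge0.76$ form four disjoint *necks*, namely $\mathcal N=M\cap\{a\ge0.76,\ |b|\le a\}$ and its images under $\sigma$. Many steps below reduce to explicit inequalities in one variable on a stated interval.

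## The Phase Space Structures near L$_1$ and L$_2$

Write $R=4r$ and $g=a+b'/12$.

**Lemma 1.** *For $-4.5\le E\le-3.8$:*

1. *if $r=1.35$ and $r'=0$, then $r''>0$;*
2. *if $|b|\le a$, $0<a\le0.76$ and $a'=0$, then $a''<0$;*
3. *in $\mathcal N$, if $g\le0.92$ and $g'=0$, then $g''<0$.*

*Proof.* 1. Let $\varrho=\sqrt r$ and let $\tau$ be the tangential velocity. At $\varrho'=0$,
$$\varrho''=4\tau^2/\varrho+4r\tau+\varrho(2\omega^2-18/r)\ge\varrho(2\omega^2-18/r-r^2)>0 .$$

2. We have $a''\le4r\sqrt{K-7.6r}-a(7.6-9a^4)$, with $K=6+3a^6$. The first term is at most $0.2026K^{3/2}$. By convexity this settles $0.45\le a\le0.76$ from the two end values, $3.00<3.25$ and $3.42<3.49$. For $a\le0.45$, the bound $r\le2a^2$ makes the first term at most $6.2a$.

3. Here $(12-R)a'=Bb$ and $b^2\le0.255$. Differentiating once more and discarding non-positive terms gives
$$12g''\le(12-R)P_a+Gb',\qquad G=12R-R^2+P_{bb}-\frac{8Bb^2}{12-R}\le12R-R^2-B_0 .$$

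Suppose $b'\ge0$. Then $b'\le12(0.92-a)$, and
$$\frac{12g''}{12-R}\le\big[9a^5-7.6a+12(4a^2-0.88)(0.92-a)\big]+b^2(4b'-6a^3).$$
The bracket is concave on $[0.76,0.92]$ and lies below $-0.7$. The last term is below $0.21$, since $b'^2+8.6b^2\le2.19$.

Suppose $b'<0$. Then $12(a-0.92)\le|b'|\le\sqrt{Q(a^2)}$ forces $a\le1.025$. Using $P_{bb}\ge-\omega^2-4.8a^4$ we get $G>5$, so only $P_a>0$ needs attention. In that case $a>0.958$, $12-R\le8.33$ and $G\ge23.5-\omega^2$. It remains to see that
$$8.33\,a(9a^4-\omega^2)<12(a-0.92)(23.5-\omega^2).$$
The worst case is $\omega^2=7.6$, and by convexity the end points suffice. At $a=1.025$ the two sides are below $19.95$ and above $20.02$. ∎

For a solution of the variational equation put $\alpha=\delta a$, $\mu=-\delta b$, $\zeta=\delta b'+R\alpha$, and
$$\Phi=\alpha(\alpha'-2.5\alpha+5\mu+\zeta)-0.15\zeta^2-2.9\mu^2 .$$

**Lemma 2.** *On $\mathcal N\cap\{g\ge0.92\}$ we have $a>0.805$, and the quadratic form $\Phi'-5\Phi$ is positive definite.*

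*Proof.* The first claim follows from $12(0.92-a)\le b'\le\sqrt{Q(a^2)}$. The variational equation is
$$\alpha''=A\alpha+R\zeta-C\mu,\qquad \mu'=R\alpha-\zeta,\qquad \zeta'=C\alpha+D\mu,$$
with $A=P_{aa}+8ab'-R^2$, $C=b(8b'-12ar)$ and $D=8a'b-P_{bb}$.

Put $u=\alpha-0.3\zeta$, $X=\frac{10}3R-\frac{50}9-C$ and $Y=5.8R-11+C$. Then
$$\Phi'-5\Phi=(\alpha'-5\alpha+2.5\mu+0.5\zeta)^2+\Big(A+\tfrac{25}3R-\tfrac{425}{18}\Big)\alpha^2+\tfrac{50}9u^2+\tfrac{33}4\mu^2+(D-11)u\mu-\alpha(Xu+Y\mu).$$
This is affine in $D$, so for $7\le D\le17.1$ it suffices to treat the two end values. There the form is positive definite if
$$A>\tfrac{425}{18}-\tfrac{25}3R+\frac{\frac{33}4X^2+\frac{50}9Y^2-(D-11)XY}{\frac{550}3-(D-11)^2}.$$
With rounded coefficients, the two right-hand sides are
$$2.127R^2-16.04R+30.61+0.0586C^2-(0.0025R+0.0525)C,$$
$$1.099R^2-12.40R+27.40+0.1362C^2+(0.1676R-0.436)C .$$
Completing the square in $C$ shows that, for $2.5\le R\le5.4$, both conditions follow from
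$$A>2.2(R-3.8)^2+C^2/7+0.5 . \tag{3}$$

We now check (3) and the bounds on $D$. Put $d=\omega^2-7.6$ and $Q_1=Q(a^2)-144(0.92-a)_+^2$. The energy relation gives
$$a'^2+B_0b^2+da^2\le Q_1 .$$
Hence $D\ge B_0-4Q_1/\sqrt{B_0}>7$. Also $D\le\omega^2+3.6r^2+8|a'b|$.

*Case $r\le1$.* Here $Q_1\le0.15B_0$, so $b^2+da^2/B_0\le0.15$ and $D<15$. Since $29a^4-96a(a-0.92)\ge20.7$,
$$A=-\omega^2+29a^4+8ab'-50a^2b^2-19b^4\ge12.67-7.5a^2 .$$
If $b'\ge0$, then $|C|\le|b|\max(8b',12a)\le4.3$. If $b'<0$, then $a\ge0.92$ and $|C|\le\sqrt{1-a^2}\,(108a-88.32)\le4.6$. As $4a^2\le R\le4$, inequality (3) holds with a margin greater than $1$.

*Case $r\ge1$.* Now use the energy relation in the form
$$a'^2+b'^2+dr+12ra^2b^2=Q(r).$$
It gives $b^2\le0.16a^2$ and $8|a'b|\le1.25(Q/r-d)$, so $D\le17.1$. With $\beta=|b'|$,
$$A\ge-\omega^2+29r^2-8\sqrt r\,\beta-115.7a^2b^2,\qquad C^2\le16a^2b^2(12r^2+18.6\beta^2/r).$$
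Eliminate $a^2b^2$ by the energy relation, and put $k=9.65/r+2.29r$. Then (3) follows from
$$-6.2r^2+66.88r-39.87>kQ+8\sqrt r\,\beta-(k-3.55Q/r^2)\beta^2 .$$
Since $k-3.55Q/r^2\ge4.1$, the right side is at most $kQ+3.91r$. This is convex in $r$, and the left side is concave. The end values are $20.8>20.7$ at $r=1$ and $39.1>37.3$ at $r=1.35$. ∎

**Lemma 3.** *The maximal invariant set in $\mathcal N$ is the equilibrium for $E=-4.5$. For $E\in I$ it is a single hyperbolic periodic orbit $\gamma_E$, which continues the Lyapunov orbit.*

*Proof.* Applying Lemma 1 at the extrema of $r$, $a$ and $g$ shows that the invariant set is interior to $\mathcal N$ and lies in $g>0.92$.

Let $E=-4.5$, so that $\Pi=3(1-a^2)^2(2+a^2)$. Divide $4r\sqrt{2P}$ and $|P_a|$ by $a|1-a^2|$. For $a<1$ the quotients are at most $12$ and at least $14$. For $a>1$ they are at most $16.2$ and at least $18$. Thus $a''$ has the sign of $a-1$ whenever $a'=0$, and only the equilibrium is invariant.

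By upper semicontinuity, for $E$ slightly larger the invariant set lies near the equilibrium. There the only trapped orbit is the Lyapunov orbit [10].

For every $E\in I$, Lemma 2 makes the rank-one cone field $\Phi\ge0$ strictly invariant and uniformly expanded. It therefore contains a continuous, invariant, expanded line field, as in [14]. This line is tangent to the energy surface, because the energy variation is conserved and decays in backward time. The reversor supplies a contracted line field, so the invariant set is hyperbolic.

A locally maximal hyperbolic set persists, up to orbit equivalence, as the maximal invariant set of its isolating neighbourhood [15]. Since $I$ is connected, the lemma follows. ∎

## A Surface of Section Bounded by the Retrograde Orbit

To compare connections at different energies we need an invariant count of their passages between necks. The retrograde orbit provides one.

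**Lemma 4.** *For $-4.5\le E\le-3.8$ there is a periodic orbit $f$ of the form $w=e^{\xi(\varphi)-i\varphi}$, depending analytically on $E$, with $\xi$ even and $\pi/2$-periodic. Write $\theta=-\varphi$, and on $f$ write $r=r_f(\theta)$ and $w'=\nu(\theta)w$, where $\nu=\Omega(\xi_\varphi-i)$. Then*
$$r_f\le0.3245,\quad|\xi_\varphi|\le0.03,\quad|\xi_{\varphi\varphi}|\le0.115,\quad3.24\le\Omega\le1.27\omega,\quad|\nu_\theta|\le0.15\,\Omega .$$

*Proof.* With $v^2=2P$ and $c=\cos2\varphi$, equation (1) becomes
$$\xi_{\varphi\varphi}=(1+\xi_\varphi^2)\Big[\Psi+\frac{3r^3\xi_\varphi\sin4\varphi}{v^2}-\frac{4r^{3/2}}v\Big(\sqrt{1+\xi_\varphi^2}-1\Big)\Big],\qquad \Psi=2-\frac{6(1-r^3c^2)}{v^2}-\frac{4r^{3/2}}v .$$
For $c^2=\frac12$, a change of sign gives a zero $r_0$ of $\Psi$ with $2.41\le\omega^2r_0\le2.52$ and $r_0\le0.318$.

Put $\eta=\xi-\frac12\log r_0$, and consider the set $|\eta|\le0.01$, $|\eta_\varphi|\le0.03$. On it $2.362\le\omega^2r\le2.571$ and $3.429\le v^2\le3.741$. With $j=2\omega^2r-18r^3c^2$,
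$$-\Psi_\xi=\frac{6(1-r^3c^2)j}{v^4}+\frac{12r^{3/2}}v+\frac{2r^{3/2}j}{v^3}-\frac{36r^3c^2}{v^2}\in[2.32,\,4.2].$$
So the equation reads
$$\eta_{\varphi\varphi}+4\eta=m\cos4\varphi+n(\eta,\eta_\varphi,\varphi),$$
where $m=\frac12\partial\Psi/\partial(c^2)\in[0,0.055]$ is evaluated at $(r_0,\frac12)$. Moreover $|n(0,0,\varphi)|\le0.001$, and $n$ has Lipschitz constants $1.7$ in $\eta$ and $0.05$ in $\eta_\varphi$. In particular $|n|\le0.02$.

On $\pi/2$-periodic functions, $(\partial_\varphi^2+4)^{-1}$ has kernel $\frac14\sin2|\varphi|$. Its sup norm is $\frac14$, that of its derivative is $\frac12$, and it sends $\cos4\varphi$ to $-\frac1{12}\cos4\varphi$. The fixed point map thus preserves the even functions in our set, and contracts the norm $\max(|\eta|,|\eta_\varphi|/3)$.

The stated bounds follow from the equation and from $\Omega^2=v^2/(r(1+\xi_\varphi^2))$, which gives $|\Omega_\varphi|\le0.087\,\Omega$. ∎

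Extend the velocity of $f$ homogeneously by $V(w)=\nu(\theta)w$, where $\theta=\arg w$. Define
$$Z=w'-V(w),\qquad\Theta=\arg Z .$$
Call $M\cap\{|a|,|b|\le0.805\}$ the *core*. There $r\le0.862$.

**Lemma 5.** *In $M$, $Z$ vanishes exactly on $f$. In the core, $\Theta'\ge0.15$. In $\mathcal N\cap\{a\ge0.805\}$, $\operatorname{Im}Z>|\operatorname{Re}Z|$.*

*Proof.* With $c=\cos2\theta$,
$$|V|^2-2P=(r-r_f)\Lambda,\qquad\Lambda=|\nu|^2+\omega^2-3c^2(r^2+rr_f+r_f^2)>0 .$$
This proves the first claim.

We have $\nabla P=(r^2\kappa-\omega^2)w$, where $\kappa=9c^2-6ic\sin2\theta$ and $|\kappa|\le9|c|$. Since $f$ solves (1),
$$Z'=-(4ir+\nu)Z-\nu_\theta w\operatorname{Im}(Z/w)+(r-r_f)\big[-4iV+(r+r_f)\kappa w\big].$$
The energy relation reads $-2\operatorname{Re}(\bar ZV)=|Z|^2+(r-r_f)\Lambda$. Therefore
$$\Theta'\ge\Omega-|\nu_\theta|-2(r+r_f)+\frac{2\Lambda(r-r_f)^2}{|Z|^2}-\frac{|r^2-r_f^2|\sqrt r\,|\kappa|}{|Z|}\ge0.85\,\Omega-2(r+r_f)-\frac{81x^2(r+r_f)^2}{8r\Lambda}.$$
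In the core $\Lambda\ge15.8$ and $|x|\le\min(r,1.297-r)$. The two subtracted terms then total less than $2.6$, while $0.85\,\Omega>2.75$.

Finally, by Lemma 4 and the Cauchy–Schwarz inequality,
$$\operatorname{Im}Z-|\operatorname{Re}Z|\ge3.14a-3.34|b|-\sqrt{2(\Pi-B_0b^2)}\ge3.14a-1.81\sqrt{Q(a^2)} .$$
This is positive for $0.805\le a\le\sqrt{1.35}$. ∎

Let $S$ be the sector $\pi/4\le\Theta\le3\pi/4$ of $M\setminus f$. By Lemma 5, its points outside the core all belong to $\mathcal N$.

**Lemma 6.** *An orbit that stays in $S$ for all time lies in $\mathcal N$.*

*Proof.* The closure of the orbit avoids $f$, since orbits near $f$ rotate out of $S$. Passing to this closure, we may assume that $a$ is minimal at $s=0$. Suppose $a(0)<0.76$. By reversibility we may also assume $\Theta(0)\ge\pi/2$.

The orbit cannot stay in the core, so it first reaches $a=0.76$ at some time $s_1>0$. On $[0,s_1]$ we have $\operatorname{Re}Z\le0$, that is,
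$$a'\le\Omega(b+\xi_\varphi a).$$
Let $(s_0,s_1)$ be the maximal interval on which $a>0$ and $a'>0$. Since $|\xi_\varphi|\le0.115|\theta|$, the displayed inequality gives $b\ge0$ there. Hence $b''=-4ra'-Bb\le0$.

Put $e^2=a'^2+6-\Pi(a)=6-U^2$. At $s_0$ there are two possibilities.

- If $a=0$, then $e=a'\le\Omega b$.
- If $a>0$, then $a'=0$ and $a''\ge0$. Lemma 1 gives $b>a$, so $e\le\omega a\le\omega b$.

In both cases $e\le1.27\omega b$ at $s_0$. By (2), $e'\le4rb'\le1.27\omega b'$ while $b'\ge0$, and $e'\le0$ afterwards. So at some time of $[s_0,s_1]$ we have
$$e(s_1)^2\le e^2\le\min\big(1.613\,\omega^2b^2,\ \Pi(b)\big).$$
Separating the cases $\omega^2b^2\le2.335$ and $\omega^2b^2>2.335$ bounds this minimum by $3.77$. But $e(s_1)^2\ge6-\Pi(0.76)>3.81$, a contradiction. ∎

Let $\Sigma=\{\Theta=\pi/4\}$. It lies in the core and is transverse to the flow. The sector $S$ lies between $\Sigma$ and $\sigma\Sigma$.

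The surface $\Sigma$ is an open disc of finite symplectic area. Indeed, it is the zero set of $|V(w)+\lambda e^{i\pi/4}|^2-2P(w)$ for $\lambda>0$. This function increases along rays in $(w,\lambda)$-space while $|a|,|b|\le0.805$. By Lemma 5 it is positive where a ray leaves that range. So $\Sigma$ is a radial graph over a hemisphere. It is only Lipschitz at $w=0$, and we give it the analytic structure of the local orbit space.

## Homoclinic and Heteroclinic Connections near L$_1$ and L$_2$

The proof of Theorem 1 has three steps:

- near $E=-4.5$, no trajectory passes directly from the outside of one neck to the outside of the next;
- at $E=-3.8$, one trajectory does;
- these facts are incompatible with a non-isolated coincidence of separatrices.

**Lemma 7.** *At $E=-4.5$, the inner branch of the unstable manifold of $w=1$ leaves $S$ through $\sigma\Sigma$ at a point with $|b|<a$.*

*Proof.* The branch starts with $a'<0$ and $b>0$. Follow it while $|b|\le a$ and $a'<0$. By (2),
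$$U\le\tfrac43(1-a^3)\quad(a\ge0.55),\qquad U\le1.556-\tfrac83a^3\quad(a\le0.55).$$
The first bound uses $U^2\le a^2\tilde B/2$, and the second uses $r\le2a^2$. Both give $2U^2\le\Pi$, so $-a'\ge U\ge3|b|$. Hence $a$ decreases until $|b|=a$.

The angular momentum $\ell=ab'-ba'+r^2$ starts at $1$ and satisfies $\ell'=-12rxab$. While $b\ge0$, this gives
$$\ell\ge1-\tfrac23(1-a^6)>a^4 .$$
At a zero of $b$ we would therefore have $b'>0$, so $b$ stays positive.

The branch thus reaches $b=a>0$. There $a'^2-b'^2=6+6a^6-2U^2>0$. So $\operatorname{Re}Z+\operatorname{Im}Z=a'+b'<0$, and the branch has already left $S$. ∎

The outer branch reaches $r=1.35$, by the proof of Lemma 3. As $E\downarrow-4.5$, the branches of $W^u(\gamma_E)$ converge to those of the equilibrium [10].

For all $E\in I$, Lemmas 3 and 6 force every orbit of a branch to leave $S$. Exit through $\sigma\Sigma$ and exit through $r=1.35$ are both open conditions. By connectedness, one branch always crosses $\sigma\Sigma$ and the other always leaves $M$.

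Reversing time, the inner branch of $W^s(\gamma_E)$ meets $\Sigma$ in an analytic circle $C^s$, which depends analytically on $E$. Let $D^s$ be the closed disc it bounds. Every point of $\Sigma\setminus C^s$ either reaches $\sigma\Sigma$ or leaves $M$. Both behaviours occur near $C^s$, and the first occurs near $f$. So the points that leave $M$ are exactly those of the interior of $D^s$.

The involution $\iota=\sigma^{-1}\mathcal R$ preserves $\Sigma$, and its fixed points have $b=-a$ and $a'=b'$. Put $D^u=\iota D^s$ and $C^u=\partial D^u$. Passage through $S$, followed by $\sigma^{-1}$, is an analytic area-preserving bijection
$$T:\Sigma\setminus D^s\to\Sigma\setminus D^u .$$
The discs $T^jD^u$ are disjoint for as long as they are defined, and $\Sigma$ has finite area. Hence there is a least $n=n(E)\ge0$ with $T^nD^u\cap D^s\ne\emptyset$. Define
$$\mathcal Z=\{E\in I:\ T^{n(E)}D^u=D^s\}.$$

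By Lemma 7, as $E\downarrow-4.5$ the disc $D^u$ shrinks to a point not fixed by $\iota$. Thus
$$n(E)\ge1\quad\text{for } E \text{ near }-4.5. \tag{4}$$

**Lemma 8.** $n(-3.8)=0$.

*Proof.* Let $E=-3.8$. The state $a=-b=0.45$, $a'=b'=\sqrt{1.461}$ lies in $\Sigma$ and is fixed by $\iota$. We show that it lies in $D^s$. Write $v=a'$ and $p=b'$, regarded as functions of $a$.

*Step 1: an exit criterion.* Put $\bar U=\frac43a^3-0.335$. On $[0.8,1.162]$ we have $\Pi-\bar U^2>0.01$. When $U\le\bar U$ we also have $4U^2+(6a^3+3ab^2)U\le2a^2\tilde B$, so (2) gives $dU/da\le4a^2$.

Consequently, if $v>0$ and $U<\bar U$ at some $a\in[0.8,1]$, then $v$ stays positive until $r=1.35$.

*Step 2: the range $t=a-0.45\in[0,0.35]$.* We claim that $p>0$ and
$$t-0.45\le b\le b_+:=-0.45+1.05t+1.4t^2,\qquad v^2\ge W:=1.461-3.42t+40t^5 .$$
These hold for small $t>0$. We show that none can be the first to fail.

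On the line $b=t-0.45$ we have $4r=1.62+8t^2$ and $P=P_0:=1.461-5.6317t^2+9.72t^4$. In the strip $|b|\le0.45-t$, equation (2) gives $U\ge U_-:=U|_{t=0}-1.62t-\frac83t^3$. Expansion yields
$$U_-^2-\Pi+P_0\ge t(0.87+2.74t-14.75t^2)>0 .$$
So $v^2<P_0\le P$, whence $p>v$. This preserves the lower bound on $b$.

On the curve $b=b_+$, using $\tilde B\ge7.7$,
$$\big(1+(db_+/dt)^2\big)W-2P\ge0.145+0.631t-4.114t^2-9.643t^3+5.97t^4+76t^5+232t^6+313t^7>0.05 .$$
Thus $p/v<db_+/dt$ there, which preserves the upper bound on $b$.

On $v^2=W$ we have $\frac12\,d(v^2)/da=F:=P_a+4rp$, with $p=\sqrt{2P-W}$. In the allowed range $r\ge0.4$, $B\ge7.6$ and $p^2\le\min(1.47+4.2t,\,2)$. These imply
$$\partial F/\partial(b^2)=4p-2rB/p-6ar<0 .$$
So it suffices to take $b=t-0.45$. There
$$P_a=-3.42-5.6317t+8.748t^2+19.44t^3+21.6t^4,\qquad p=\sqrt{2P_0-W}\ge1.208+1.25t-4t^2 .$$
Therefore
$$F-\tfrac12\,dW/dt\ge0.2469-3.607t+11.93t^2+29.44t^3-110.4t^4>0.01 .$$
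This proves the claim. At $a=0.8$ it gives $v^2\ge0.474$ and $-0.1\le b\le0.089$.

*Step 3: the range $0.8\le a\le1$, while $p\ge0$.* Define piecewise linear functions by the following table.

| $a$ | 0.80 | 0.84 | 0.88 | 0.93 | 0.95 | 1 |
|---|---|---|---|---|---|---|
| $\bar b$ | 0.089 | 0.159 | 0.218 | 0.275 | 0.275 | 0.275 |
| $\underline p$ | 1.16 | 0.99 | 0.76 | 0.36 | 0.28 | 0.28 |
| $\bar q$ | 1.22 | 0.93 | 0.66 | 0.32 | 0.18 | 0.18 |

We claim that $b\le\bar b$ and $v^2\ge0.47$, and again exclude a first failure.

On the first three segments of $b=\bar b$, the slope $p/v\le\sqrt{2P/0.47-1}$ is at most $1.72$, $1.46$ and $1.12$ respectively. These are below the slopes of $\bar b$.

The level $b=0.275$ is not reached. At $b=0.089$ we have $p^2/2\le0.692$. From there $d(p^2/2)/db=-Bb-4rv$, with $v\ge0.685$. On each segment of $\bar b$, the resulting lower bound for $Bb+4rv$ is convex. By the midpoint rule, reaching $0.275$ would lower $p^2/2$ by more than
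$$0.07(3.00)+0.059(3.89)+0.057(4.84)>0.71,$$
which is impossible.

Suppose $v^2\le0.475$. As before, $F$ decreases with $b^2$. At $|b|=\max(\bar b,0.1)$, substitution gives $\sqrt{2P-0.475}\ge\underline p$ and $-P_a/(4r)\le\bar q$. Hence $F>0$ for $a>0.82$, and $F\ge-8.3(0.82-a)$ for $a\le0.82$. So $v^2$ falls at most $0.004$ below $0.474$, and the claim holds.

*Step 4: applying the criterion.* If $p>0$ up to $a=1$, then $U^2\le0.93<\bar U(1)^2$.

Otherwise $p$ first vanishes at some $a_*\in(0.8,1]$, where $U\le3.3|b|$. If $b\le0$ there, then $U\le0.33<\bar U(0.8)$. If $a_*\ge0.98$, then $U\le0.91<\bar U(0.98)$.

In the remaining case, $b$ crosses zero at some $a\ge0.754$. After that crossing our bounds give
$$-dp/da=4r+Bb/v\le2.7+30(a-0.754).$$
Put $t_*=a_*-0.754\le0.226$. Integrating twice gives $b(a_*)\le(1.35t_*^2+10t_*^3)/0.685$. Thus $U\le6.51t_*^2+48.2t_*^3<\bar U(a_*)$.

In every case Step 1 applies. While $a\le0.805$ we have $a-b\ge0.7$ and $|p|\le1.8$, so $\operatorname{Re}Z+\operatorname{Im}Z>0$. With Lemma 5, this shows that the orbit stays in $S$ until it leaves $M$. ∎

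**Lemma 9.** *If $E\in I\setminus\mathcal Z$, then some iterate of an arc of $C^u$ meets $C^s$ transversely.*

*Proof.* We use Conley's spiral argument [11]. The discs $\Delta=T^nD^u$ and $D^s$ are distinct, intersect, and have equal areas. So their analytic boundaries either cross or touch externally, at a point $y_0$ with finite order of contact. Assume the contact is not already transverse. In both cases an arc of $\partial\Delta$ leaves $y_0$ outside $D^s$, and an arc of $C^s$ leaves $y_0$ outside $\Delta$.

Moser's analytic normal form [16] gives coordinates $(\vartheta,J)$ near $C^s$ and near $C^u$, with $J>0$ outside the discs, in which
$$T(\vartheta,J)=(\vartheta+\lambda(J)\log J,\ J),\qquad\lambda(0)\ne0 .$$
Transport the coordinates near $C^u$ to $\partial\Delta$ by $T^n$. The image of the first arc under $T^{n+1}$ spirals onto $\partial\Delta$ from outside, with $|dJ/d\vartheta|=O(J)$. The second arc has $J\sim c|\vartheta-\vartheta_0|^l$, with $c>0$ and $l\ge2$. Its slope is of order $J^{1-1/l}$. So the spiral meets it infinitely often, and transversely when $J$ is small. ∎

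*Proof of Theorem 1.* A transverse intersection persists in $E$ and is incompatible with $E\in\mathcal Z$. By Lemma 9, $\mathcal Z$ is therefore closed in $I$.

Near $E_0\in\mathcal Z$ the integer $n(E)$ is constant. The signed distance from $T^nC^u$ to $C^s$ is analytic in $E$ and in the point of $C^u$. So either $E_0$ is isolated in $\mathcal Z$, or a neighbourhood of $E_0$ lies in $\mathcal Z$.

The non-isolated points of $\mathcal Z$ thus form an open and closed subset of $I$, on which $n$ is locally constant. If this subset were non-empty, $n$ would be constant on $I$. That contradicts (4) and Lemma 8.

For $E\notin\mathcal Z$, Lemma 9 gives a transverse connection from $\gamma_E$ to some $\sigma^k\gamma_E$. Its images under $\sigma^k$ close up into a cycle. The inclination lemma then gives transverse homoclinic orbits, and the Smale–Birkhoff theorem gives a horseshoe. ∎

## Homoclinic Connections and Chaotic Saddles

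We return to three degrees of freedom, and first check that the flow on the NHIM has twist.

With $X=x-1$, the cubic and quartic terms of $3/r$ are
$$W_3=-3X^3+\tfrac92X(y^2+z^2),\qquad W_4=3X^4-9X^2(y^2+z^2)+\tfrac98(y^2+z^2)^2 .$$
The linear oscillations are $X=A_1\cos\theta_1$, $y=-3.208A_1\sin\theta_1$ and $z=A_2\cos\theta_2$. Their frequencies are $\omega_1=(2\sqrt7-1)^{1/2}$ and $\omega_2=2$, and their actions are $J_1=8.488A_1^2$ and $J_2=A_2^2$.

The quartic part of the Birkhoff normal form is $-\frac12\langle\nabla W_3\cdot q\rangle-\langle W_4\rangle$. Here $q$ is the response of the linearised equations to the force $\nabla W_3$, and the brackets denote the average over both angles. Listing in turn the contributions of the mean force, the oscillating force and $W_4$, this equals
$$(19.34+8.01-34.23)A_1^4+(4.66-0.86-3.54)A_1^2A_2^2+(0.281+0.063-0.422)A_2^4 .$$
Written as $h_{11}J_1^2+h_{12}J_1J_2+h_{22}J_2^2$, it has $h_{11}\approx-0.096$, $h_{12}\approx0.031$ and $h_{22}\approx-0.078$; compare [17]. Hence
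$$h_{11}\omega_2^2-h_{12}\omega_1\omega_2+h_{22}\omega_1^2<0 .$$
Also $\omega_2/\omega_1\approx0.965$. So for $E$ near $-4.5$, the orbit $\gamma_E$ is elliptic within the NHIM, has no resonance of order at most four, and has twist coefficient $\tau\ne0$.

*Proof of Theorem 2.* Let $\Gamma$ be a planar transverse homoclinic orbit to $\gamma_E$. Take the section $y=0$ near a point $O$ of $\gamma_E$, with Darboux coordinates $X=(x,\dot x)$ and $v=(z,\dot z)$. Let $F$ denote the local return map together with the transition map along $\Gamma$.

The map $F$ commutes with $v\mapsto-v$. Its derivative on $v=0$ is therefore block diagonal, with vertical block $A(X)$. We normalise $v$ so that $A=A(O)$ is a rotation.

(a) Vertical variations along $\Gamma$ are bounded, because $A(X)\to A$ exponentially. So the vertical plane is tangent to both invariant manifolds of the NHIM along $\Gamma$. Transversality in the plane then implies their transversality in space.

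Moser's twist theorem gives a Cantor family of invariant curves in the NHIM around $O$. In the section, the stable and unstable manifolds of the NHIM meet in a symplectic disc through a point of $\Gamma$. The stable and unstable manifolds of each small invariant curve cut this disc in two closed curves, which surround that point and enclose equal areas [9, Lemma 2]. These curves must intersect.

(b) We work on centre leaves over a horseshoe, as in [18], and apply the minimisation principle of Aubry–Mather theory [19].

*Centre plaques.* Consider the compact hyperbolic set of planar orbits that follow $\Gamma$ with at least $N_0$ turns between excursions. The vertical derivative over one passage and excursion is uniformly bounded. For large $N_0$ the stable–vertical–unstable splitting is therefore 3-dominated.

The plaque theorem [20, Theorem 5.5] then provides a locally invariant family of $C^3$ discs tangent to the vertical planes, depending $C^3$-continuously on the base point. These discs are graphs over $v$. Since the vertical component of $F$ is odd in $v$, the induced maps are
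$$f_X(v)=A(X)v+C_X(v)+o(|v|^3),$$
where $C_X$ is cubic and continuous in $X$. The remainder has derivative $o(|v|^2)$, uniformly in $X$. These maps preserve the induced area forms, whose densities are $1+O(|v|^2)$.

The plaque at $O$ has the same 2-jet as the NHIM. After a common cubic change of $v$ we therefore have
$$f_O(v)=e^{i(\alpha+\tau|v|^2/2)}v+o(|v|^3).$$

*Rescaling.* Fix $L$ with $L|\tau|>\max(8\pi,\,4\pi/\delta)$. Put $N=\lceil L/\rho^2\rceil$, $m=\lceil1/\rho\rceil$ and $v=\rho\sqrt{2J}e^{i\phi}$. Fix any sequence $n_k\in\{N,N+1\}$, and take the planar orbit with these passage lengths.

Split this orbit into blocks. The $k$-th block consists of the $2m+1$ iterates centred on the $k$-th excursion, followed by the middle $n_k-2m$ iterates of the next passage. All estimates below hold in $C^1$ on fixed annuli, uniformly in the sequence, as $\rho\to0$.

In the first part of a block the nonlinear terms contribute $O(m\rho^2)$. So the rescaled map is $A^m\mathcal SA^m+o(1)$. Here $\mathcal S\in SL(2,\mathbb R)$ is the scattering matrix of $\Gamma$, whose defining limit exists by the exponential convergence of $A(X)$.

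In the second part the base point is exponentially close to $O$. Each step is a rotation through $\alpha+\tau\rho^2J$, up to $o(\rho^2)$. Gronwall's inequality over $O(\rho^{-2})$ steps then gives the block map
$$J^+=\frac J{\chi_k'(\phi)}+o(1),\qquad\phi^+=\chi_k(\phi)+L\tau J^++o(1). \tag{5}$$
Here $\chi_k$ lifts the circle map induced by $A^m\mathcal SA^m$, followed by a rotation. The derivative $\chi_k'$ is bounded above and below in terms of $\|\mathcal S\|$. Thus (5) is a monotone twist map, whatever the matrix $\mathcal S$ may be.

*Minimisation.* On each plaque replace $J$ by the action obtained by integrating the area density radially. This changes $J$ by $o(1)$. The block maps are area-preserving maps of discs, hence exact. So they have generating functions $h_k$ with
$$dh_k=(J^+-1)\,d\phi^+-(J-1)\,d\phi .$$
Put $t=\phi^+-\chi_k(\phi)-L\tau$. The function $h_k$ is defined for $|t|\le4\pi$, is invariant under a joint shift of its arguments by $2\pi$, and satisfies
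$$\partial h_k/\partial\phi^+=t/(L\tau)+o(1).$$

Assume $\tau>0$; otherwise exchange minima and maxima. Minimise $h_k$ over the lifts of $\phi^+$. The minimum has $|t|<2\pi$, since otherwise a shift by $2\pi$ would lower it. The result is a continuous function on the 2-torus.

Now minimise the sum of these functions over any finite string of angles. At a minimiser every link lies inside the domain of a smooth branch. So the partial derivatives vanish, which says that the actions of consecutive blocks match. We obtain a true orbit segment with
$$|J-1|\le2\pi/(L\tau)+o(1)<\delta$$
at the end of every block. The same bound holds in the middle of every passage when $\rho$ is small. Letting the string grow in both directions and using compactness gives a complete orbit.

Let $K_\rho$ be the closure of the union of these orbits over all sequences. The itinerary maps its block return map continuously onto the full 2-shift. Along these orbits $|v|/\rho$ is bounded above and below on the section, independently of $\rho$. So $K_\rho$ avoids the planar problem, and the sets belonging to a rapidly decreasing sequence of values of $\rho$ are disjoint. ∎

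## Conclusions

Homoclinic orbits to tori and non-planar chaotic saddles, detected numerically at one energy in [1], are now known to exist at all but isolated energies near the critical value. In the plane, transverse homoclinic orbits exist at all but isolated energies of $(-4.5,-3.8]$. The continuation principle behind Theorem 1 needs only analyticity, a hyperbolic family of Lyapunov orbits and a section that counts passages. It should therefore apply to other escape problems.

Three limitations remain.

- We have not shown that $\mathcal Z$ is empty, so we cannot certify a prescribed energy such as $-4.4$.
- The number $\varepsilon$ in Theorem 2 is not explicit.
- The sets $K_\rho$ have uniformly expanded and contracted normal directions, but we do not claim hyperbolicity in the vertical direction. Nor do we claim that the homoclinic orbits to tori are transverse. By [9], the latter holds whenever $\mathcal S$ is not a rotation.
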